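# Exact control of a spin qudit with a linear number of displacement pulses

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-frequency drives rotate all $d$ levels of a qudit at once, and the resulting spin displacement becomes universal when combined with virtual phase (SNAP) gates. The appeal of this gate set rests on the claim that $\mathcal O(d)$ pulses produce any unitary, a claim so far supported by numerical searches in small dimensions. Here we prove it for every dimension and every target. A single fixed $\pi/2$ displacement, interleaved with SNAP gates, realizes each element of $U(d)$ exactly in at most $120(d-1)$ pulses, while $d$ pulses are necessary in general. The bound follows from a stronger property: any state can be prepared exactly from a central level in at most 60 pulses, independent of $d$. The worst-case cost of controlling a $k$-dimensional subspace is therefore $\Theta(k)$ pulses in any dimension. The construction needs no auxiliary levels, and its phases can be computed in polynomial time. It also gives linear-depth universality for photonic circuits built from fractional Fourier transforms, or from a complex Hadamard or typical random mixer and its inverse.

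## I. Introduction

A qudit is useful only if its large Hilbert space can be controlled with few calibrated operations. Sequential rotations between adjacent levels require $d(d-1)/2$ pulses for a general gate. Running these rotations in parallel reduces the depth to $d$ [1], but every rotation angle must then be separately adjustable. Champion, Wang, Parker and Blok [2] demonstrated an alternative in a transmon with up to eight levels. They calibrate one multi-tone pulse, a $\pi/2$ rotation of an effective spin, and place all dependence on the target in phase updates that take no time. Related control has since been used with trapped ions [3].

The efficiency of this scheme has remained a numerical observation. Its universality follows from a commutator argument [2,4], adapted from bosonic control [5], which gives no bound on the exact depth. Reference [2] found by optimization that $d$ displacements of adjustable angle reproduce sampled unitaries for $d\le10$, and left open whether a fixed-depth guarantee can be proved. The same problem arises in photonics, where the $\pi/2$ rotation is called the discrete fractional Fourier transform and the evidence for linear depth is also numerical [6,7]. Such evidence can mislead, since an architecture may fit sampled targets and still miss others [8]. Linear depth has been proved for the ordinary discrete Fourier transform [9,10], but those constructions use cyclic shifts generated by circulant matrices and do not carry over to spin rotations.

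In this work we give what is, to our knowledge, the first proof of linear depth for the SNAP-displacement gate set. We show that two pulses can place enough amplitude on every level simultaneously, by adapting Nazarov's use of Bang's lemma in harmonic analysis [11]. Amplitude amplification [12] converts this into exact state preparation with a constant number of pulses. A standard reduction [13,14] then assembles arbitrary unitaries from state preparations. Phase layers, Hadamard transforms and amplitude amplification have previously been combined to prepare multi-qubit states approximately, using ancillas [15]. Here the preparation is exact, stays inside the qudit, and works for a mixer whose matrix elements are far from uniform.

## II. Results

We consider a spin $j$ with $d=2j+1\ge2$ levels, labeled by the eigenvalues $m=-j,\dots,j$ of $J_z$. A *pulse* is the ideal displacement $D=e^{-i\pi J_y/2}$, and a SNAP gate $S$ is any diagonal unitary. A sequence of depth $N$ has the form

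$$
S_N\,D\,S_{N-1}\cdots S_1\,D\,S_0. \tag{1}
$$

The inverse $D^\dagger=e^{-i\pi J_z}De^{i\pi J_z}$ also costs one pulse, and any $SU(2)$ rotation costs two. We write $|m_0\rangle$ for the central level, with $m_0=1/2$ for even $d$ and $m_0=0$ for odd $d$.

**Theorem.** *Let $C=48$ for even $d$ and $C=60$ for odd $d$.*

1. *Every state can be prepared exactly from $|m_0\rangle$ with at most $C$ pulses.*
2. *Any $k$ orthonormal states can be mapped exactly onto any other $k$ orthonormal states with at most $2Ck$ pulses.*
3. *Every $U\in U(d)$ has the form (1) with $N\le 2C(d-1)$.*

*In each case the phases can be found with a number of arithmetic operations and elementary function evaluations polynomial in $d$.*

Counting parameters shows that the second task needs at least $k$ pulses in the worst case, and the third at least $d$. Both scalings are therefore optimal. We describe the construction here and give complete proofs in the Supplemental Material.

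The first step uses only two pulses. For a unitary $W$, which we will set to $D$, define

$$
a_n=|W_{nm_0}|,\qquad 
\gamma_m=\Big[\sum_n\big(a_n|W_{nm}|^2\big)^{2/3}\Big]^{3/2},\qquad
\kappa=\Big(\frac{1+2^{1/3}}4\Big)^{3/2}>0.4246 . \tag{2}
$$

The number $\gamma_m$ measures how well column $m$ of $W$ overlaps the central column in magnitude. We show that for any unit vector $\tau$ with nonnegative entries there is a SNAP gate for which

$$
|b\rangle=W^\dagger SW|m_0\rangle\quad\text{satisfies}\quad |b_m|\ge\kappa\,\gamma_m\tau_m\quad\text{for all } m. \tag{3}
$$

Random phases would leave some levels nearly empty. We instead choose phases that locally maximize a weighted $\ell^1$ norm, and the optimality condition for each level gives the lower bound on its amplitude.

The second step is specific to spins. Columns of $D$ with $|m|$ near $j$ are narrow, so $\gamma_m$ is not bounded below uniformly in $d$. However, we prove that the average of $\gamma_m^{-2}$ over levels is bounded by a constant. A suitable $SU(2)$ rotation $g$ moves any target $|\psi\rangle$ far enough from the poorly connected levels to exploit this. The result is a two-pulse state with

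$$
|b_m|\ge c\,|\langle m|g|\psi\rangle|\quad\text{for all } m,\qquad 
c=\begin{cases}\sin(\pi/46),& d\text{ even},\\ \sin(\pi/58),& d\text{ odd}.\end{cases} \tag{4}
$$

The third step makes the preparation exact. Whenever (4) holds, $g|\psi\rangle$ is proportional to the sum of two states $|b^\pm\rangle$ that differ from $|b\rangle$ only by SNAP gates. Consider the rank-one phase gates

$$
P_q(\varphi)=1+(e^{i\varphi}-1)|q\rangle\langle q|. \tag{5}
$$

Since $P_{m_0}$ is a SNAP gate, $P_{b^+}$ and $P_{b^-}$ cost four pulses each. They rotate the Bloch sphere of the plane spanned by $|b^\pm\rangle$ about two different axes. When $c=\sin[\pi/(4r+2)]$, a sequence of $r$ such rotations reaches $g|\psi\rangle$ exactly. Including the initial preparation and the final rotation $g^{-1}$, the count is $2+4r+2$. This equals 48 for $r=11$ and 60 for $r=14$.

Finally, if $V$ prepares $|q\rangle$ from $|m_0\rangle$, then $P_q=VP_{m_0}V^\dagger$ costs $2C$ pulses. Every unitary is a product of $d-1$ such gates and one SNAP gate.

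The theorem applies directly to the photonic circuits of Ref. [6], whose mixer $e^{i\pi J_x/2}$ equals $D$ up to diagonal phases. Moreover, only the second step uses the spin structure. If a mixer $W$ is alternated with $W^\dagger$, then $20(d-1)$ mixing layers suffice for every complex Hadamard matrix $W$. For a Haar-random $W$, with probability tending to one as $d$ grows, $28(d-1)$ layers suffice for all targets simultaneously. Linear depth for random mixers had been observed numerically [16].

## III. Discussion

We have shown that the worst-case depth of the SNAP-displacement gate set lies between $d$ and $120(d-1)$. This turns the linear scaling reported in Ref. [2] into a guarantee that is exact, covers every target, and needs only one calibrated pulse. It also shows that the pulse count is set by the dimension of the subspace being controlled. For example, any encoding of a logical qubit, and any gate on that qubit, takes a bounded number of pulses however large the spin is.

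The result has two limitations. It concerns ideal gates, so it does not improve the measured pulse or readout fidelities of Ref. [2]. Its constant is also large: the guaranteed count falls below $d(d-1)/2$ only when $d$ is about 200 or more, and numerical optimization gives much shorter sequences at present experimental sizes.

The optimal constant remains open. We show in the Supplemental Material that the parameter count need not be attained, since $d-1$ displacements of adjustable angle are not universal for $d=3$. It would also be interesting to extend the argument to bosonic displacements, for which new estimates of the overlaps $\gamma_m$ are needed.

---

# Supplemental Material

## S-I. Populating every level with two pulses

Here we prove Eq. (3) in a form that allows approximate optimization. Obtaining lower bounds on all coefficients by maximizing a convex function over signs is Nazarov's idea [11]. We need a version that produces a pure phase gate, so we give a full proof.

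Let $W$ be unitary, define $a_n$ and $\gamma_m$ by Eq. (2), and let $\Pi$ project onto the levels with $a_n>0$. Hölder's inequality gives $\gamma_m\le1$. Fix numbers $\tau_m\ge0$, not necessarily normalized. For a vector $\epsilon$ of eighth roots of unity, set

$$
f(\epsilon)=\sum_m\epsilon_m\tau_m\,W|m\rangle,\qquad G(\epsilon)=\sum_n a_n|f_n(\epsilon)|. \tag{S1}
$$

Let $L>0$ satisfy $\|\Pi f(\epsilon)\|\le L$ for all $\epsilon$, so that $G\le L$. The choice $L=\|\tau\|$ is always allowed.

Call $\epsilon$ *$\delta$-optimal* if multiplying one entry by $e^{i\theta}$, with $\theta\in\{\pm\pi/4,\pm3\pi/4\}$, never raises $G$ by more than $\delta$. A maximizer of $G$ is $0$-optimal. For a $\delta$-optimal $\epsilon$, write $f_n=\zeta_n|f_n|$ with $|\zeta_n|=1$. Choose the SNAP gate $S$ so that $\langle n|SW|m_0\rangle=a_n\zeta_n$. We claim that $|b\rangle=W^\dagger SW|m_0\rangle$ obeys

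$$
\tau_m|b_m|+2\delta\ \ge\ \kappa\,\gamma_m\tau_m^2/L\qquad\text{for all } m. \tag{S2}
$$

Equation (3) is the case $\delta=0$, $L=1$.

To prove the claim, fix $m$ and put $h_n=\bar\zeta_n\epsilon_m\tau_mW_{nm}$. The sum $\sigma=\sum_na_nh_n$ equals $\epsilon_m\tau_m\bar b_m$, so $|\sigma|=\tau_m|b_m|$. Multiplying $\epsilon_m$ by $e^{i\theta}$ changes $\bar\zeta_nf_n$ into

$$
z_n=|f_n|+(e^{i\theta}-1)h_n .
$$

By $\delta$-optimality, $\sum_na_n|z_n|\le\sum_na_n|f_n|+\delta$. Hence

$$
\Delta_\theta:=\sum_na_n\big(|z_n|-\operatorname{Re}z_n\big)\le\delta+(1-\cos\theta)\operatorname{Re}\sigma+\sin\theta\operatorname{Im}\sigma. \tag{S3}
$$

We also have

$$
2(1-\cos\theta)\big[\operatorname{Re}(e^{i\theta/2}h_n)\big]^2=(\operatorname{Im}z_n)^2\le2|z_n|\big(|z_n|-\operatorname{Re}z_n\big).
$$

Multiply by $a_n$, raise to the power $2/3$, and sum over the levels with $a_n>0$. On these levels $\sum|z_n|^2\le L^2$, so Hölder's inequality gives

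$$
\sum_na_n^{2/3}\big|\operatorname{Re}(e^{i\theta/2}h_n)\big|^{4/3}\le\Big(\frac{L\,\Delta_\theta}{1-\cos\theta}\Big)^{2/3}. \tag{S4}
$$

We now average over the four values of $\theta$. The $\sin\theta$ terms in (S3) cancel, and the mean of $1/(1-\cos\theta)$ is 2. By concavity, the mean of the right side of (S4) is at most $[L(|\sigma|+2\delta)]^{2/3}$.

On the left side, the four values of $\theta/2$ are spaced by $\pi/4$. For every real $\chi$,

$$
\sum_{l=0}^3|\cos(\chi+l\pi/4)|^{4/3}=F(\cos^22\chi)+F(\sin^22\chi)\ge F(0)+F(1)=2^{1/3}+1, \tag{S5}
$$

where $F(y^2)=[(1+y)/2]^{2/3}+[(1-y)/2]^{2/3}$. The inequality holds because all nonconstant Taylor coefficients of $F$ are negative, which makes $F$ concave on $[0,1]$. The mean of the left side of (S4) is therefore at least

$$
\kappa^{2/3}\sum_n(a_n|h_n|^2)^{2/3}=(\kappa\gamma_m\tau_m^2)^{2/3}.
$$

Comparing the two means proves (S2).

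## S-II. Spin displacements

We now set $W=D$ and prove Eq. (4). Column $m$ of $D$, with entries $v_n=D_{nm}$, is a real eigenvector of $J_x$ with eigenvalue $m$. The flip $|n\rangle\mapsto|-n\rangle$ commutes with $J_x$, whose spectrum is simple, so $v_{-n}^2=v_n^2$. Define

$$
w=w_m=\sqrt{j(j+1)-m^2},\qquad x_n=1-n^2/w^2 .
$$

In an eigenstate of $J_x$, the operators $J_y^2$ and $J_z^2$ have equal expectation values. Thus

$$
\sum_nn^2v_n^2=w^2/2,\qquad\sum_nx_nv_n^2=1/2. \tag{S6}
$$

### A. Envelope of the columns

With $\beta_n=\sqrt{j(j+1)-n(n+1)}$, the eigenvalue equation reads $\beta_nv_{n+1}+\beta_{n-1}v_{n-1}=2mv_n$. We use a quadratic form familiar from the theory of Jacobi matrices [17],

$$
E_n=\beta_n^2(v_n^2+v_{n+1}^2)-2m\beta_nv_nv_{n+1}.
$$

The eigenvalue equation shows that $E_n-\beta_n^2v_n^2$ and $E_{n-1}-\beta_{n-1}^2v_n^2$ both equal $-\beta_n\beta_{n-1}v_{n+1}v_{n-1}$. Hence $E_{n-1}-E_n=2nv_n^2$. Since $E_j=0$, for $n\ge0$ we obtain

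$$
E_{n-1}=2\sum_{l\ge n}l\,v_l^2\le\sum_l|l|\,v_l^2\le w/\sqrt2,
$$

using (S6) and the Cauchy-Schwarz inequality. Completing the square gives

$$
E_{n-1}\ge(\beta_{n-1}^2-m^2)v_n^2\ge(w^2-n^2)v_n^2 .
$$

By symmetry, for all $n$,

$$
x_nv_n^2\le\frac1{\sqrt2\,w}. \tag{S7}
$$

Suppose that $a_n^2\ge\alpha x_n^2$ whenever $a_n>0$ and $x_n>0$. On those levels (S7) gives

$$
a_n^{2/3}|v_n|^{4/3}\ge(\sqrt2\,\alpha w)^{1/3}x_nv_n^2 .
$$

This inequality holds trivially when $x_n\le0$. Summing over the levels with $a_n>0$ yields

$$
\gamma_m^2\ge\sqrt2\,\alpha\,w_mM_m^3,\qquad M_m=\sum_{n:\,a_n>0}x_nv_n^2. \tag{S8}
$$

### B. The central column

Let $u_l=4^{-l}\binom{2l}l$. The sequence $u_l^2(l+1/3)$ is nonincreasing, because $(2l+1)^2(3l+4)\le(2l+2)^2(3l+1)$. Its limit is $1/\pi$ by Wallis' formula, so

$$
u_l\ge[\pi(l+1/3)]^{-1/2}. \tag{S9}
$$

We also have $w_m^2=(j+m)(j-m)+j\ge(j+m+\tfrac13)(j-m+\tfrac13)$. Since the $u_l$ are the Taylor coefficients of $(1-\xi)^{-1/2}$, it follows that

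$$
\sum_m\frac1{w_m}\le\pi\sum_mu_{j+m}u_{j-m}=\pi. \tag{S10}
$$

Wigner's formula for a $\pi/2$ rotation is

$$
D_{nm}^2=4^{-j}\,\frac{(j+n)!\,(j-n)!}{(j+m)!\,(j-m)!}\,K^2,
$$

where $K$ is the coefficient of $\xi^{j+n}$ in $(1+\xi)^{j+m}(1-\xi)^{j-m}$. For $m=m_0$ this polynomial is $(1-\xi^2)^j$ when $d$ is odd, and $(1+\xi)(1-\xi^2)^{j-1/2}$ when $d$ is even. For even $j+n$ we find

$$
a_n^2=\begin{cases}u_{(j+n)/2}\,u_{(j-n)/2},& d\text{ odd},\\[3pt] u_{(j+n)/2}\,u_{(j-n-1)/2}\,(j-n)/d,& d\text{ even}.\end{cases} \tag{S11}
$$

For odd $j+n$, the amplitude $a_n$ vanishes if $d$ is odd. If $d$ is even it equals $a_{-n}$, which is given by (S11).

For odd $d$, (S9) and the arithmetic-geometric mean inequality give $a_n^2\ge4/[\pi(d+1/3)]$ whenever $a_n>0$.

For even $d$, every $a_n$ is positive, and by symmetry it suffices to treat even $j+n$. Put $\rho=d/2$. From (S9) and $(j-n)^2\ge(j-n-\tfrac13)(j-n+\tfrac13)$,

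$$
a_n^2\ge\frac2{\pi d}\sqrt{\frac{\rho-n-1/6}{\rho+n+1/6}} .
$$

For $n<0$ the square root is at least 1. For $n>0$ we have $\rho-n\ge3/2$ and $\rho+n\ge5/2$. With $y=n/\rho$, the square root is then at least

$$
\sqrt{\frac56\,\frac{1-y}{1+y}}\ \ge\ \sqrt{\frac56}\,(1-y)\ \ge\ \sqrt{\frac56}\,\frac{27}{32}\,(1-y^2)^2\ \ge\ \frac34(1-y^2)^2,
$$

where we used $(1-y)(1+y)^2\le32/27$. Because $w<\rho$, we have $x_n\le1-y^2$. The hypothesis of (S8) therefore holds with

$$
\alpha=\frac3{2\pi d}\quad(d\text{ even}),\qquad\alpha=\frac4{\pi(d+1/3)}\quad(d\text{ odd}). \tag{S12}
$$

### C. Averaging over levels

For even $d$ define $\omega_m=\gamma_m^{-2}$. For odd $d$ define $\omega_m=\gamma_m^{-2}/2$ when $m\ne0$, and $\omega_0=\gamma_0^{-2}=1$. We show that

$$
\frac1d\sum_m\omega_m\le\Gamma,\qquad\Gamma=\begin{cases}37.3,& d\text{ even},\\ 59,& d\text{ odd}.\end{cases} \tag{S13}
$$

For even $d$, (S6) gives $M_m=1/2$, so $\omega_m\le16\pi d/(3\sqrt2\,w_m)$. By (S10) the average is at most $16\pi^2/(3\sqrt2)<37.3$.

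For odd $d$ we have $\Pi=(1+Z)/2$, where $Z|n\rangle=(-1)^{j+n}|n\rangle$. Since $ZJ_xZ=-J_x$, the operator $Z$ maps column $m$ of $D$ to column $-m$, up to a sign. In particular $\gamma_{-m}=\gamma_m$. The operator $J_z^2$ changes the eigenvalue of $J_x$ by at most 2, so it does not connect these two columns when $|m|\ge2$. For such $m$, (S6) gives $M_m=1/4$, and hence

$$
\omega_m\le4\sqrt2\,\pi\,(d+1/3)/w_m .
$$

For $m=\pm1$ we use $\gamma_m\ge\sum_na_nv_n^2\ge\sqrt\alpha\,\langle v|\Pi|v\rangle=\sqrt\alpha/2$. This gives $\omega_{\pm1}\le\pi(d+1/3)/2$. The three central levels contribute at least $6/d$ to the sum (S10), because $w_m<d/2$. Altogether,

$$
\sum_m\omega_m\le(d+\tfrac13)\Big[4\sqrt2\,\pi\Big(\pi-\frac6d\Big)+\pi\Big]+1<59\,d,
$$

since $4\sqrt2\,\pi^2+\pi<58.98$. This proves (S13).

### D. Dominating the target state

Given $|\psi\rangle$ and $g\in SU(2)$, let $p_m=|\langle m|g|\psi\rangle|^2$. By Schur's lemma, the Haar average of each $p_m$ is $1/d$. Some $g$ therefore satisfies $\sum_mp_m\omega_m\le\Gamma$, and we fix such a $g$.

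For even $d$, take $\tau_m=\sqrt{p_m}/\gamma_m$. Then $\|\Pi f\|^2=\sum_mp_m\omega_m$.

For odd $d$, take

$$
\tau_0=\sqrt{p_0},\qquad\tau_m=\sqrt{p_m+p_{-m}}\,/\gamma_m\ \ (m>0),\qquad\tau_m=0\ \ (m<0).
$$

The projections under $\Pi$ of the columns with $m\ge0$ are mutually orthogonal. Their squared norms are 1 for $m=0$ and $1/2$ otherwise. Again $\|\Pi f\|^2=\sum_mp_m\omega_m$. In addition $|b_{-m}|=|b_m|$, because $SD|m_0\rangle$ is invariant under $Z$.

In both cases, (S2) with $\delta=0$ and $L=\sqrt\Gamma$ gives

$$
|b_m|\ge\frac\kappa{\sqrt\Gamma}\sqrt{p_m}\qquad\text{for all } m. \tag{S14}
$$

For even $d$, $\kappa/\sqrt\Gamma>0.0695$ and $\sin(\pi/46)<0.0683$. For odd $d$, $\kappa/\sqrt\Gamma>0.0552$ and $\sin(\pi/58)<0.0542$. This proves Eq. (4).

## S-III. Exact amplitude amplification with SNAP gates

Let $r\ge2$ be an integer, $\vartheta=\pi/(4r+2)$ and $c=\sin\vartheta$. Suppose that $|b\rangle=W^\dagger SW|m_0\rangle$ and a unit vector $|\psi\rangle$ satisfy $|b_m|\ge c|\psi_m|$ for all $m$. We show that $|\psi\rangle$ can be prepared exactly with $4r+2$ uses of $W$ and $W^\dagger$. The argument combines amplitude amplification [12] with the geometry of rotations about two axes [18].

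Let $\eta_m$ have modulus $(|b_m|^2-c^2|\psi_m|^2)^{1/2}$ and the same phase as $\psi_m$, with any phase allowed if $\psi_m=0$. Set

$$
|b^\pm\rangle=c|\psi\rangle\pm i|\eta\rangle. \tag{S15}
$$

Then $|b^\pm_m|=|b_m|$, so $|b^\pm\rangle=V_\pm|m_0\rangle$ with $V_\pm=S_\pm W^\dagger SW$ for suitable SNAP gates $S_\pm$. The gates $P_{b^\pm}=V_\pm P_{m_0}V_\pm^\dagger$ use four mixers each, and $|\psi\rangle$ lies in the span of $|b^\pm\rangle$.

Measure the distance between states by $\arccos|\langle\cdot|\cdot\rangle|$, which is half the angle on the Bloch sphere. Let $A$ be the distance from $\psi$ to $b^+$, and $B$ the distance from $b^+$ to $b^-$. The overlap $\lambda=\langle\psi|\eta\rangle$ is real and $\|\eta\|^2=1-c^2$. Thus

$$
\cos^2A=c^2+\lambda^2,\qquad\langle b^+|b^-\rangle=2c^2-1-2ic\lambda .
$$

It follows that

$$
\sin B=2c\sin A,\qquad A\le\frac\pi2-\vartheta=2r\vartheta,\qquad B\le2\vartheta<\frac\pi4. \tag{S16}
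$$

If $A=0$ we are done. Otherwise, note that $\sin(A/r)/\sin A$ increases on $(0,\pi/2]$, because $t\cot t$ decreases there. Hence

$$
\sin\frac Ar\le\frac{\sin2\vartheta}{\sin2r\vartheta}\,\sin A=2c\sin A=\sin B,
$$

which gives $A\le rB$.

We now show by induction on $r\ge2$ that any state in this plane at distance $A\le rB$ from one of $b^\pm$ can be mapped to one of them by at most $r$ gates $P_{b^\pm}$. Say the distance is measured from $b^+$. As $\varphi$ varies, $P_{b^+}(\varphi)$ rotates the state about the axis $b^+$. Its distance from $b^-$ then takes every value in the interval

$$
\big[\,|A-B|,\ \min(A+B,\ \pi-A-B)\,\big].
$$

If $A\le2B$, this interval contains $B$, since $A+2B\le\pi$. We rotate to distance $B$ from $b^-$, and a second rotation, about $b^-$, carries the state to $b^+$. If $A>2B$, then $r\ge3$. We rotate to distance $A-B\le(r-1)B$ from $b^-$ and apply the induction hypothesis with the axes exchanged.

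Reversing this sequence prepares $|\psi\rangle$ from $|b^+\rangle$ or $|b^-\rangle$. The global phase is absorbed into a SNAP gate, and the total number of mixers is $4r+2$.

## S-IV. Unitary qudit control

### A. Proof of the depth bounds

Apply Sec. S-III to $g|\psi\rangle$, using Eq. (4) with $r=11$ for even $d$ and $r=14$ for odd $d$. Then apply $g^{-1}$. This last rotation costs two pulses, by the Euler decomposition and the identity $De^{-i\theta J_z}D^\dagger=e^{-i\theta J_x}$. The total is $4r+4=C$, which proves statement 1 of the theorem. Every gate $P_q(\varphi)$ consequently costs at most $2C$ pulses.

For the other statements we use generalized Householder reflections [13]. Let $s\ne t$ be unit vectors and $q=(s-t)/\|s-t\|$. The vectors $s$ and $t$ have the same component orthogonal to $q$, and their components along $q$ have equal modulus. Some $P_q(\varphi)$ therefore maps $s$ to $t$. This gate fixes every vector orthogonal to both.

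Now map $k$ orthonormal inputs to their orthonormal targets one at a time. At each step, the current image of the next input and its target are both orthogonal to all targets already reached. Those targets are left undisturbed, so $k$ gates suffice. This proves statement 2.

For a full unitary, take the levels as inputs. After $d-1$ steps the last column is correct up to a phase, which an initial SNAP gate supplies. This proves statement 3.

### B. Computing the phases

The constructions of Secs. S-III and S-IV A are explicit. It remains to find $g$ and $\epsilon$.

For $g$ it suffices to test the $d^2$ rotations $e^{-i\theta J_y}e^{-i\phi J_z}$ with $\phi=2\pi l/d$ and $\theta=(l'+\tfrac12)\pi/d$, where $0\le l,l'<d$. Averaging over these values of $\phi$ removes all coherences between levels. The remaining transition probabilities are polynomials of degree at most $d-1$ in $\cos\theta$. Fejér's first quadrature rule integrates such polynomials exactly on these nodes, with positive weights. The Haar average of $\sum_mp_m\omega_m$ is thus a convex combination of its values on the grid, and some grid point gives at most $\Gamma$.

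To find $\epsilon$, replace $p_m$ by $p_m+1/(100d)$ in the definition of $\tau$, and take

$$
L=\sqrt{1.01\,\Gamma},\qquad\delta=\frac{\kappa}{40000\,Ld}.
$$

Start from any $\epsilon$ and make allowed single-entry changes for as long as one of them raises $G$ by more than $\delta$. Since $0\le G\le L$, this stops at a $\delta$-optimal point after $\mathcal O(d)$ changes. Each change is found in $\mathcal O(d^2)$ operations.

Every nonzero $\tau_m$ now satisfies $\gamma_m\tau_m^2\ge1/(100d)$, so $2\delta$ is at most $0.005$ times the right side of (S2). The constant in (S14) is therefore reduced by a factor no smaller than $0.995/\sqrt{1.01}>0.99$. The numerical margins following (S14) absorb this loss, and the final sequence is still exact.

### C. Lower bounds

Acting on $k$ fixed levels, the sequence (1) depends on at most $k+N(d-1)$ real parameters, since the global phases of $S_1,\dots,S_N$ can be absorbed into $S_0$. The manifold of orthonormal $k$-frames has dimension $2dk-k^2$. A smooth map from a manifold of lower dimension has an image of measure zero. Covering all frames thus requires

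$$
N\ge\frac{k(2d-k-1)}{d-1}\ge k .
$$

For $k=d$ this gives $N\ge d$.

With adjustable displacement angles the corresponding count is $N\ge d-1$, and Ref. [2] left open whether this depth is sufficient. It is not for $d=3$. Let $U$ exchange the levels $m=1$ and $m=0$ and fix $m=-1$. Suppose that $U=S_2R_2S_1R_1S_0$ with $R_l=e^{-i\theta_lJ_y}$. Then $UH_1U^\dagger=H_2$, where

$$
H_1=S_0^\dagger R_1^\dagger J_zR_1S_0,\qquad H_2=S_2R_2J_zR_2^\dagger S_2^\dagger .
$$

Both matrices are tridiagonal with vanishing central diagonal entry. Hence $\langle0|H_1|{-1}\rangle=\langle1|H_2|{-1}\rangle=0$, which forces $\sin\theta_1=0$ and $H_1=\pm J_z$. But then $\langle0|H_2|0\rangle=\langle1|H_1|1\rangle=\pm1$, a contradiction.

## S-V. Other mixers

Let $W$ be any unitary for which $\kappa\min_m\gamma_m\ge\sin[\pi/(4r+2)]$ with some integer $r\ge2$. Equation (3) with $\tau_m=|\psi_m|$, followed by Sec. S-III, prepares any state with $4r+2$ mixers. By Sec. S-IV A, every unitary then needs at most $(8r+4)(d-1)$ mixers, which alternate between $W$ and $W^\dagger$.

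For a complex Hadamard matrix, all entries have modulus $d^{-1/2}$ and $\gamma_m=1$. Since $\kappa>\sin(\pi/10)$, we may take $r=2$. This gives $20(d-1)$ layers.

For a Haar-random $W$, Hölder's inequality gives $\gamma_m\ge Y_m^2$, where $Y_m=\sum_n|W_{nm_0}||W_{nm}|$. We have $Y_{m_0}=1$. For $m\ne m_0$, the squared moduli in each row are uniformly distributed on the simplex, which gives $\mathbb E\,Y_m=\pi/4$. The function $Y_m$ is $\sqrt2$-Lipschitz in the Hilbert-Schmidt norm.

An $\ell$-Lipschitz function on $U(d)$ falls below its mean by $t$ or more with probability at most $e^{-dt^2/(12\ell^2)}$ [19]. Taking $t=0.05$, we find that all $\gamma_m$ exceed $0.54$ with probability at least $1-d\,e^{-d/9600}$. Since $0.54\,\kappa>\sin(\pi/14)$, we may then take $r=3$. This gives $28(d-1)$ layers for every target.
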